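\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Note on the soliton-type solutions of the $M$-component KdV, KP, mKdV and mKdV--KP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muraved observed that the ansatz used by Wazwaz reduces four $M$-component evolution equations to scalar ones. We show that a reduction takes place without any ansatz. We consider all solutions that are rational in $x,y,t$ and finitely many exponentials and have constant limits as $x\to\pm\infty$. For the $M$-component KdV and KP equations, with any $M$ and any nonzero coefficients $\alpha_i$, we prove that the sum of the components solves the scalar equation. If the $\alpha_i$ are distinct, then in each of the four systems at most one component is nonconstant. We also show that the purely exponential solutions of the mKdV--KP system with simple poles are solutions of the mKdV system in an oblique variable.
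\end{abstract}

\section*{}

Wazwaz \cite{Wazwaz} applied the Hirota method to four systems for functions $u_1,\dots,u_M$. With $U=\sum_k u_k$ and $W=\sum_k u_k^2$, they are the $M$-component Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
u_{i,t}+\alpha_iU u_{i,x}+u_{i,xxx}=0,
\end{equation}
the $M$-component Kadomtsev--Petviashvili (KP) equation
\begin{equation}\label{kp}
(u_{i,t}+\alpha_iU u_{i,x}+u_{i,xxx})_x+u_{i,yy}=0,
\end{equation}
the $M$-component mKdV equation
\begin{equation}\label{mkdv}
u_{i,t}+\alpha_iW u_{i,x}+u_{i,xxx}=0,
\end{equation}
and the $M$-component mKdV--KP equation
\begin{equation}\label{mkp}
(u_{i,t}+\alpha_iW u_{i,x}+u_{i,xxx})_x+u_{i,yy}=0.
\end{equation}
We allow the $\alpha_i$ to be arbitrary nonzero complex numbers.

Muraved \cite{Muraved} pointed out that the ansatz $u_i=R_i(\ln f)_{xx}$ makes the components proportional, so that only a scalar equation is being solved. This leaves open whether a better ansatz gives truly coupled multiple soliton solutions. The structure of the systems is known when all $\alpha_i$ are equal. Then \eqref{kdv} splits into the KdV equation for $U$ and linear equations \cite{Yoneyama,Sakovich}, and \eqref{mkdv} is the integrable vector mKdV equation \cite{SS}. The Hirota method has more recently been applied to fractional versions of such systems \cite{Hassaballa}. For unequal $\alpha_i$ we know of no classification that is free of an ansatz.

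In this note we remove the ansatz. An \emph{exponential polynomial} is a finite sum
\[
f=\sum_\lambda p_\lambda(x,y,t)\,e^{\lambda},\qquad \lambda=\kappa x+ly+\omega t,
\]
with complex $\kappa,l,\omega$ and polynomial coefficients $p_\lambda$. A solution is of \emph{soliton type} if each $u_i$ is a ratio of exponential polynomials and, for $(y,t)$ in some open set, tends to constants as $x\to+\infty$ and as $x\to-\infty$. The two constants may differ. The class contains regular and singular multiple solitons, kinks, breathers, resonant and multiple-pole solitons, lumps, and their mixtures. No genericity of the $\alpha_i$ or of the wave numbers is assumed.

We begin with \eqref{kdv} and \eqref{kp}.

\begin{theorem}\label{T1}
For every soliton-type solution of \eqref{kdv} or \eqref{kp}, at most one of the sums $S_\alpha=\sum_{\alpha_i=\alpha}u_i$ is nonconstant. Hence, for some $\alpha$ among the $\alpha_i$,
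\[
U_t+\alpha UU_x+U_{xxx}=0\quad\text{or}\quad (U_t+\alpha UU_x+U_{xxx})_x+U_{yy}=0,
\]
respectively, and the $u_i$ solve linear equations with the coefficient $U$. If the $\alpha_i$ are pairwise distinct, at most one $u_i$ is nonconstant.
\end{theorem}

The proof uses Laurent expansions as in \cite{WTC}, tropical limits as in \cite{DMH}, and the pole dynamics of \cite{AMM,Krichever}. We derive what we need, starting with some notation.

The exponents of the functions under consideration generate a free abelian group $\Lambda$ of finite rank. Exponential polynomials with exponents in $\Lambda$ are polynomials in $x,y,t$ and Laurent polynomials in the exponentials of a basis of $\Lambda$, so they factor uniquely. We call an irreducible factor $p$ \emph{fixed} if, up to a unit, it does not depend on $x$, and \emph{moving} otherwise. A moving factor does not divide $p_x$, since a comparison of degrees would give $p_x=\mathrm{const}\cdot p$.

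A \emph{phase shift} $e^\lambda\mapsto\chi(\lambda)e^\lambda$, where $\chi:\Lambda\to\mathbb C^*$ is a homomorphism, maps solutions to solutions. Regard $x,y,t$ and the basis exponentials as independent variables, and take a generic point of the hypersurface $p=0$, with $p$ moving. After a phase shift this is a point of $\mathbb C^3$ near which $p=0$ is a surface $x=\varphi(y,t)$. The power of $p$ in a function therefore equals the order of its Laurent series in $\xi=x-\varphi(y,t)$. Poles along such surfaces are called \emph{moving}.

Write $f\ne0$ as a sum of terms $c(y,t)x^ne^{\kappa x}$. Let $d_\pm(f)$ be the largest of the pairs $(\pm\re\kappa,n)$ in the lexicographic order, and put $D=d_++d_-$. Then $D(f)\ge0$. The degrees $d_\pm$ are additive on products, extend to ratios, and are not increased by differentiation. A ratio that tends to zero as $x\to\pm\infty$ has $d_\pm<0$, because a nonzero trigonometric sum does not tend to zero.

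\begin{lemma}\label{L1}
Let $u$ be a ratio of exponential polynomials with constant limits as $x\to\pm\infty$. Let $f\neq0$ be an exponential polynomial and $\gamma\ne0$. If $E=u-\gamma(\ln f)_{xx}$ has no moving poles, then $E$ is constant.
\end{lemma}

\begin{proof}
Since $d_\pm(E)\le0$, the function $E$ is a sum of terms $c(y,t)e^{\kappa x}$ with $\re\kappa=0$. Write the sum of the terms of $f$ of top degree $d_+$ as $x^ne^\lambda f_+$, where $f_+$ is a sum of the same kind. Let $C$ be the limit of $u$ at $+\infty$. Then $E+\gamma(\ln f_+)_{xx}-C$ has $d_+<0$. It is also a ratio of sums of this kind, so it is zero. Thus $(\ln f_+)_{xx}$ has no moving poles, and $f_+$ has no moving factors. Hence $(\ln f_+)_{xx}=0$ and $E=C$.
\end{proof}

\begin{lemma}\label{L2}
Let the $\alpha_i$ be pairwise distinct. At a moving pole of a meromorphic solution of \eqref{kp} exactly one component $u_i$ is singular, and
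\[
u_i=-\frac{12}{\alpha_i\xi^2}+O(1),\qquad u_{j,x}=O(\xi^2)\quad(j\ne i).
\]
\end{lemma}

\begin{proof}
If $u_k$ has a pole of order $n$, only $\alpha_k(Uu_{k,x})_x$ can cancel $u_{k,xxxx}$. Therefore
\begin{equation}\label{balance}
U=U_{-2}\xi^{-2}+U_{-1}\xi^{-1}+\cdots,\qquad \alpha_kU_{-2}=-(n+1)(n+2).
\end{equation}
So the singular components have different orders, and the highest order is that of $U$. One component $u_i$ has a double pole, with $\alpha_iU_{-2}=-12$. At most one other component has a simple pole. Let $b$ be its residue ($b=0$ if there is none) and let $b_i$ be the residue of $u_i$, so that $U_{-1}=b_i+b$. The next order in the equations for these two components gives $6b_i+24U_{-1}=0$ and $bU_{-1}=0$. Hence $b=b_i=0$. Finally, if $u_j$ is regular, its equation shows that $Uu_{j,x}$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A solution of \eqref{kdv} is a solution of \eqref{kp} independent of $y$. The sums $S_\alpha$ satisfy a system of the same form. So it suffices to treat \eqref{kp} with distinct $\alpha_i$. Let $f_i$ be the product of the distinct moving factors in the denominator of $u_i$. By the two lemmas the $f_i$ are pairwise coprime, and
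\begin{equation}\label{rep}
u_i=C_i+\frac{12}{\alpha_i}(\ln f_i)_{xx},\qquad
(\ln f_i)_{xxx}=\frac{N_i}{f_i^3},\qquad f_j^2\mid N_i\quad(j\ne i),
\end{equation}
with constants $C_i$ and exponential polynomials $N_i$. Suppose that at least two components are nonconstant. We reach a contradiction in four steps.

\medskip
\emph{Step 1. Travelling waves.} Let $z=e^{\mu}$, where the exponent $\mu$ has $\kappa\ne0$, and let $F_i(z)$ be polynomials with $F_i(0)\ne0$. We claim that if the functions $C_i+12\alpha_i^{-1}(\ln F_i)_{xx}$ solve \eqref{kp}, then at most one $F_i$ is nonconstant.

The $x$-derivative $w_i$ of the $i$th function is rational in $z$ and vanishes at $z=0$ and $z=\infty$. One integration of \eqref{kp} gives
\[
w_{i,xx}+(\alpha_iU-c)w_i=0
\]
with a constant $c$. By Lemma \ref{L2} the zeros of the $F_i$ are simple and distinct. Let $F_i$ and $F_j$ be nonconstant. At each zero of $F_i$ the function $w_j$ vanishes to an order $m\ge2$ with $m(m-1)=12\alpha_j/\alpha_i$. At each zero of $F_j$ the function $w_i$ vanishes to an order $m'\ge 2$ with $m'(m'-1)=12\alpha_i/\alpha_j$. Thus $m(m-1)m'(m'-1)=144$.

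The solution $m=m'=4$ gives $\alpha_i=\alpha_j$. The only other one, up to interchange, is $m=9$, $m'=2$. Counting zeros and poles of $w_j$ and $w_i$ then gives $9\deg F_i<3\deg F_j$ and $2\deg F_j<3\deg F_i$. These inequalities are incompatible.

\medskip
\emph{Step 2. In each $f_i$ all exponents have the same $\kappa$.} Choose a real $\theta$ such that $\sigma(\lambda)=\re(e^{\mathrm i\theta}\kappa)$ vanishes on $\Lambda$ only when $\kappa=0$. Next choose an additive function $\eta:\Lambda\to\mathbb R$ such that, for every real $s$, the group
\[
\Lambda_s=\{\lambda\in\Lambda:\ \eta(\lambda)+s\sigma(\lambda)\in\mathbb Z\}
\]
is trivial or is generated by one element $\mu$ with $\sigma(\mu)>0$. This excludes only countably many hyperplanes in the space of all $\eta$.

For $g=\sum p_\lambda e^\lambda\ne0$ put
\[
T_g(s)=\max_\lambda\,\bigl(\eta(\lambda)+s\sigma(\lambda)+\deg p_\lambda\bigr).
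\]
This function is convex and piecewise linear, and $T_{gh}=T_g+T_h$. Let $J_g(s)\ge0$ be the jump of its slope at $s$. We say that $g$ \emph{breaks} at $s$ if $J_g(s)>0$.

Fix a generic $P\in\mathbb C^3$. As $\rho\to+\infty$,
\[
\rho^{-T_g(s)}\sum_\lambda p_\lambda\bigl((x,y,t)+\rho P\bigr)\rho^{\eta(\lambda)+s\sigma(\lambda)}e^\lambda\longrightarrow g^s
\]
locally uniformly. The limit $g^s$ is a sum, with nonzero constant coefficients, of those $e^\lambda$ that attain the maximum. The left and right slopes of $T_g$ at $s$ are the least and the greatest $\sigma(\lambda)$ in $g^s$. The substitution used here is a translation combined with a phase shift. Hence the functions $C_i+12\alpha_i^{-1}(\ln f_i^s)_{xx}$ solve \eqref{kp}.

Suppose that some $f_i$ breaks at $s$, and let $\mu$ generate $\Lambda_s$. Each $f_j^s$ is an exponential times a polynomial $F_j(z)$, with $z=e^\mu$ and $F_j(0)\ne0$, and $J_{f_j}(s)=\sigma(\mu)\deg F_j$. By Step 1, \emph{two different $f_i$ never break at the same point}.

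For a nonconstant $u_j$ put $H_j=T_{N_j}-3T_{f_j}$. This function has three properties.

(a) Its slope is $\ge0$ near $s=-\infty$ and $\le0$ near $s=+\infty$. Indeed, each exponent of $N_j$ is a sum of three exponents of $f_j$.

(b) If $f_j$ breaks at $s$, the left slope of $H_j$ at $s$ is at most $J_{f_j}(s)$ and the right slope is at least $-J_{f_j}(s)$. Indeed, $(\ln F_j)_{xxx}\ne0$, so this function equals $N_j^s/(f_j^s)^3$. It vanishes at $z=0$ and at $z=\infty$ to orders between $1$ and $\deg F_j$.

(c) On an interval where $f_j$ does not break, $H_j$ is convex, and the jump of its slope at $s$ is at least $2J_{f_i}(s)$ for each $i\ne j$. This follows from $f_i^2\mid N_j$.

Let $J$ be the maximum of $J_{f_i}(s)$ over all $i$ and $s$, and suppose that $J>0$. Let $s_*$ be the smallest point where it is attained, say by $f_i$. Take a nonconstant $u_j$ with $j\ne i$. Then $f_j$ does not break at $s_*$. Consider the maximal open interval around $s_*$ on which $f_j$ does not break. By (a), (b) and the choice of $s_*$, the slope of $H_j$ on this interval starts strictly above $-J$ and ends at or below $J$. By (c) it increases by at least $2J$. This is impossible, so $J=0$, which proves the claim of Step 2.

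\medskip
\emph{Step 3. Solutions rational in $x$.} We now have
\[
v_i:=(\ln f_i)_{xx}=-\sum_j(x-x_j)^{-2},
\]
where the sum is over the $n_i$ zeros $x_j(y,t)$ of $f_i$. For generic $(y,t)$ all $n=\sum n_i$ zeros are distinct. If $n_i>0$, then $v_{i,x}$ has $3n_i-3$ finite zeros, so $3n_i-3\ge2(n-n_i)$ by \eqref{rep}. Summing over the $r$ nonconstant components gives $3n>2(r-1)n$. Hence $r=2$, and we call these components $u_1$ and $u_2$.

At a zero $x=\varphi$ of $f_1$ write
\[
q=\alpha_1U/6=-2\xi^{-2}+q_0+q_1\xi+\cdots,\qquad u_2=a+b\xi^3+c\xi^4+\cdots.
\]
The sum of the equations \eqref{kp} gives
\[
(q_t+6qq_x+q_{xxx})_x+q_{yy}=(\alpha_1-\alpha_2)(qu_{2,x})_x,
\]
and the right side is regular. The orders $\xi^{-4}$ and $\xi^{-3}$ give $\varphi_t-\varphi_y^2=6q_0$ and $\varphi_{yy}=-6q_1$. The coefficient of $\xi^0$ on the left is then
\[
q_{0,yy}+q_{1,t}-2\varphi_yq_{1,y}+12q_1^2,
\]
and it vanishes by the same two relations. This is the last compatibility condition of the KP equation \cite{WTC}. Hence $c=0$. The equation for $u_2$ at $\xi=0$ now reads $a_{yy}=0$. Thus
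\begin{equation}\label{linear}
v_2(x_j,y,t)\ \text{is linear in $y$ for each zero $x_j$ of $f_1$.}
\end{equation}

Next expand \eqref{kp} at $x=\infty$. It expresses the second $y$-derivative of each power sum $\sum x_j^m$ polynomially through lower power sums and their $t$-derivatives. By induction all power sums are polynomials in $y$. For $t$ near a generic $t_0$ and for large $y$, the zeros are therefore convergent Puiseux series in $1/y$ with coefficients holomorphic in $t$. We let $y\to+\infty$ at $t=t_0$. The least distance between a zero of $f_1$ and a zero of $f_2$ is of exact order $\varepsilon=y^\gamma$ for some rational $\gamma$.

Suppose that $\gamma>0$. The values \eqref{linear} tend to zero, so they vanish. By \eqref{rep} the function $v_2v_{1,x}$ then has no poles. It vanishes at infinity, so it is zero, which is false. Hence $\gamma\le0$.

Integrating \eqref{kp} once from $x=\infty$ gives
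\begin{equation}\label{poles}
v_{i,xxx}+\alpha_iUv_{i,x}=\sum_j\left(\frac{2\tau_j}{(x-x_j)^3}-\frac{x_{j,yy}}{(x-x_j)^2}\right),\qquad \tau_j=x_{j,t}-x_{j,y}^2,
\end{equation}
with the sum over the zeros of $f_i$. The double poles give the Calogero--Moser equations
\[
x_{j,yy}=-24\sum_{k\ne j}(x_j-x_k)^{-3},
\]
where $x_k$ runs over the other zeros of the same $f_i$. Add these equations over the zeros of $f_i$ that stay at a bounded distance from a given one. The mutual terms cancel and the others tend to zero. The second derivative of a bounded Puiseux series also tends to zero. Hence $x_{j,yy}\to0$ and $x_{j,y}=o(y)$ for every zero. For any two zeros of $f_1f_2$ it follows that
\[
\tau_j-\tau_k=(x_j-x_k)_t-(x_j-x_k)_y(x_j+x_k)_y=O(|x_j-x_k|).
\]

Let $x_0$ be a zero of $f_1$ at a distance of order $\varepsilon$ from a zero of $f_2$, and put $x=x_0+\varepsilon X$. Then $\varepsilon^2v_i\to V_i=-\sum(X-X_j)^{-2}$, where the $X_j$ are the finite limits of $(x_j-x_0)/\varepsilon$, possibly repeated. Both $V_1$ and $V_2$ are nonzero. They have no common pole, by the definition of $\varepsilon$.

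Multiply \eqref{poles} by $\varepsilon^5$ and write $\tau_j=\tau_0+(\tau_j-\tau_0)$. The terms with $x_{j,yy}$ tend to zero. The terms with $\tau_j-\tau_0$ are bounded, and they tend to zero when $(x_j-x_0)/\varepsilon\to\infty$. The remaining term on the right is $\varepsilon^2\tau_0\cdot\varepsilon^3v_{i,x}$. Since $V_i'\ne0$, the equation itself shows that $\varepsilon^2\tau_0$ is bounded. Along a subsequence we obtain, for $\{i,k\}=\{1,2\}$,
\begin{equation}\label{static}
V_i'''+12\Bigl(V_i+\frac{\alpha_i}{\alpha_k}V_k\Bigr)V_i'=\sum_j\frac{\beta_j}{(X-X_j)^3},
\end{equation}
with constants $\beta_j$ and the sum over the poles of $V_i$.

Now let $\xi=X-X_j$. At a pole of $V_k$, equation \eqref{static} gives $V_i'=O(\xi^2)$. At a pole of $V_i$, the order $\xi^{-5}$ shows that $X_j$ is not repeated, and the order $\xi^{-2}$ shows that $V_i$ has no term linear in $\xi$. So at each pole of $V_i$
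\begin{equation}\label{local}
V_i=-\xi^{-2}+\mathrm{const}+O(\xi^2),\qquad V_k=\mathrm{const}+O(\xi^3).
\end{equation}

\medskip
\emph{Step 4. Conditions \eqref{local} are contradictory.} Let $m_i\ge1$ be the number of poles of $V_i$, and put $Q=2(V_1+V_2)$. At each pole $Q=-2\xi^{-2}+Q_0+O(\xi^2)$. Let $\mathcal T$ be the space of rational functions $G$ that vanish at infinity, have poles only at the $X_j$, and satisfy
\[
G=\delta_jQ'+\mathrm{const}+O(\xi^2)
\]
at each $X_j$ for some number $\delta_j$. Such a function equals $\sum4\delta_j(X-X_j)^{-3}$, so $\mathcal T$ is finite-dimensional.

Let $g$ be the primitive of $G$ that vanishes at infinity, and put $Lg=g'''+4Qg'+2Q'g$. This is the Lenard operator, and as in the theory of the KdV locus \cite{AMM} we have $Lg\in\mathcal T$. To check this, note that near $X_j$ the function $g$ is a combination of $Q,1,\xi,\xi^3$ up to $O(\xi^4)$, and that
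\begin{gather*}
LQ=6Q_0Q'+\mathrm{const}+O(\xi^2),\qquad L1=2Q',\qquad L\xi=4Q_0+O(\xi^2),\\
L\xi^3=-10+O(\xi^2),\qquad L\xi^p=O(\xi^2)\quad(p\ge4).
\end{gather*}

If $g\sim X^{-p}$ at infinity, then
\[
Lg=(p+1)\bigl(8(m_1+m_2)-p(p+2)\bigr)X^{-p-3}+\cdots.
\]
For odd $p$ the coefficient is nonzero, and the primitive of $Lg$ has the odd order $p+2$. Iteration would give infinitely many independent elements of $\mathcal T$. Hence $p$ is even, that is, \emph{every nonzero element of $\mathcal T$ vanishes at infinity to an odd order}.

By \eqref{local}, the functions $V_i'$ and $XV_i'+2V_i$ belong to $\mathcal T$ for $i=1,2$. The function $h=V_1/m_1-V_2/m_2$ is nonzero and vanishes at infinity to some order $p\ge3$. Then $h'$ and $Xh'+2h$ are elements of $\mathcal T$ that vanish there to the orders $p+1$ and $p$. One of these orders is even. This contradiction proves the theorem.
\end{proof}

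We turn to \eqref{mkdv} and \eqref{mkp}, for which a count of zeros is enough.

\begin{theorem}\label{T2}
Consider a soliton-type solution of \eqref{mkdv} or \eqref{mkp}. Suppose that the $\alpha_i$ are pairwise distinct, or that all moving poles of the solution are simple. Then all nonconstant components have the same $\alpha_i$. In particular, for distinct $\alpha_i$ at most one component is nonconstant.
\end{theorem}

\begin{proof}
It suffices to treat \eqref{mkp}. The balance \eqref{balance} holds with $W$ in place of $U$. If the $\alpha_i$ are distinct, the singular components have different orders. The order of the pole of $W$ is then twice the highest of them, so the pole of the solution is simple. In both cases, therefore, a singular component has $\alpha_iW_{-2}=-6$. Every component with a different $\alpha_j$ is regular and satisfies $u_{j,x}=O(\xi^2)$.

Let $f_\alpha$ be the product of the distinct moving factors at which $\alpha W_{-2}=-6$. If $u_i$ is nonconstant, $\alpha_i=\alpha$ and $\beta\ne\alpha$, then
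\[
u_{i,x}=\frac{f_\beta^2\,g}{f_\alpha^2\,h},
\]
where $g\ne0$ and $h$ are exponential polynomials and $h$ does not depend on $x$. We have $D(u_{i,x})<0$, $D(g)\ge0$ and $D(h)=0$. Hence $D(f_\beta)<D(f_\alpha)$. A nonconstant component with $\alpha_j=\beta$ would give the opposite inequality.
\end{proof}

It was noted in \cite{Muraved} that \eqref{mkp} reduces to the mKdV equation when one sets $y=x$. For multiple soliton solutions a reduction of this kind is forced.

\begin{theorem}\label{T3}
Let a solution of \eqref{mkp} satisfy the assumptions of Theorem \ref{T2}, and let its numerators and denominators be sums of exponentials with constant coefficients. Then
\[
u_i=w_i(x-\nu y-\nu^2t,\,t)
\]
for a constant $\nu$ and a solution $w$ of \eqref{mkdv}. In particular, no such solution describes an oblique interaction of line solitons.
\end{theorem}

\begin{proof}
We may assume that the solution is nonconstant. Let $u$ be the vector of the components with the value $\alpha_i=\alpha$ given by Theorem \ref{T2}. Put $f=f_\alpha$ and $V=\alpha W=\alpha\,u\cdot u+\mathrm{const}$. By Lemma \ref{L1} moving poles exist. At such a pole write
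\[
u=a\xi^{-1}+b+c\xi+e\xi^2+\cdots,\qquad V=\sum_{k\ge-2}V_k\xi^k,\qquad V_{-2}=\alpha\,a\cdot a=-6.
\]
The orders $\xi^{-4},\dots,\xi^{-1}$ in \eqref{mkp} give
\begin{gather*}
V_{-1}=2\alpha\,a\cdot b=0,\qquad 6c=(\varphi_t-\varphi_y^2-V_0)a,\\
a_t-12e-V_1a=2\varphi_ya_y+\varphi_{yy}a,\qquad a_{yy}=0.
\end{gather*}
The first two relations give $b\cdot c=0$, so $V_1=2\alpha\,a\cdot e$. The scalar product of the third relation with $a$ then gives $\varphi_{yy}=0$.

By Lemma \ref{L1}, $V=6(\ln f)_{xx}+\mathrm{const}$. So $u$ has no pole along a surface $y=y(t)$, since $u_{yy}$ would be the only most singular term in \eqref{mkp}. Thus the fixed factors of the denominator depend on $t$ only.

The set $f=f_x=0$ has codimension two in the space of $x,y,t$ and the phases. For almost every phase shift and almost every $t_0$ it therefore meets the plane $t=t_0$ in a discrete set. The curve $f(x,y,t_0)=0$ then consists of lines $x=\varphi_j(y,t_0)$. The functions $\varphi_j$ and the residues $a_j$ are linear in $y$ and holomorphic in $t$ near $t_0$.

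Let $n$ of these lines pass through a point $(x_0,y_0)$. Near $(x_0,y_0,t_0)$ the functions
\[
u-\sum_{j=1}^n\frac{a_j}{x-\varphi_j},\qquad V+\sum_{j=1}^n\frac6{(x-\varphi_j)^2}
\]
are holomorphic. Restrict to $y=y_0$, $t=t_0$, and put $A=\sum a_j$ and $\xi=x-x_0$. We obtain
\[
u=A\xi^{-1}+O(1),\qquad V=-6n\xi^{-2}+O(1),\qquad u_{xt}+u_{yy}=O(\xi^{-3}).
\]
Hence $\alpha A\cdot A=-6n$, and $A\ne0$. The order $\xi^{-5}$ in \eqref{mkp} gives $(n-1)A=0$. So $n=1$, and the lines are parallel, of the form $x=\nu y+\mathrm{const}$.

On a generic line of this direction $f$ is a sum of exponentials in $y$ without zeros, and hence a single exponential. So $\kappa\nu+l$ has the same value for all exponents of $f$. Therefore, for every phase shift, $f$ is an exponential times a function of $x-\nu y$ and $t$. It follows that along each line of poles the residue $a$ is a sum of exponentials in $y$. It is also linear in $y$, so $a_y=0$.

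Thus $(\partial_y+\nu\partial_x)u$ has no moving poles. It has $d_\pm<0$, so it is zero. Equation \eqref{mkp} becomes $(u_t+\nu^2u_x+Vu_x+u_{xxx})_x=0$. The expression in brackets has $d_\pm<0$ and so vanishes. This is the assertion.
\end{proof}

Three examples show the limits of these results.

First, components with equal $\alpha_i$ need not be proportional. Let $f$ be the $N$-soliton tau function of the KdV equation \cite{Hirota}, with wave numbers $\kappa_j$ and phases $\delta_j$. If $\alpha_i=\alpha$ for all $i$ and $\sum_iR_{ij}=1$ for all $j$, then
\[
u_i=\frac{12}{\alpha}\sum_jR_{ij}\,\kappa_j\,\partial_{\delta_j}\partial_x\ln f
\]
solves \eqref{kdv}. These are combinations of Yoneyama's interacting solitons \cite{Yoneyama}. So the linear equations in Theorem \ref{T1} cannot be replaced by the algebraic relations of \cite{Muraved}.

Second, when some $\alpha_i$ coincide, the assumption on the poles in Theorem \ref{T2} cannot be dropped. For $\alpha_1=1$, $\alpha_2=\alpha_3=2$ and $\zeta=x-4t$, the functions
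\[
u_1=\tanh\zeta,\qquad u_2=\tfrac72\sech^2\zeta,\qquad u_3=\mathrm i\,(u_2-1)
\]
solve \eqref{mkdv} with $W=6\sech^2\zeta$. We do not know whether the assumption is needed for real solutions.

Third, Theorem \ref{T1} fails for general smooth solitary waves. Take $M=2$, $\alpha_1=1$, $\alpha_2=r$ and $u_i=u_i(\zeta)$, and put $w_i=u_i'$. With $K=(4-\partial_\zeta^2)^{-1}$, system \eqref{kdv} becomes
\[
w_1=K(Uw_1),\qquad w_2=rK(Uw_2),\qquad U=\int_{-\infty}^\zeta(w_1+w_2).
\]
We work with real odd continuous functions and the norm $\sup e^{|\zeta|}|w|$. For every $r$ there is the solution $(S',0)$, where $S=12\sech^2\zeta$. The linearization at this solution is triangular and equals the identity minus a compact operator.

Its first diagonal block is invertible. Indeed, the primitive $H$ of an element of the kernel is even and solves $H''+(S-4)H=0$, while the decaying solutions of this equation are multiples of the odd function $S'$. The second block is $w\mapsto w-rK(Sw)$. At $r=5/2$ its kernel is spanned by
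\[
h=\sech^2\zeta\,\tanh\zeta\,(3\tanh^2\zeta-1).
\]
Its range is orthogonal to $Sh$, and so does not contain $K(Sh)=2h/5$. These are the hypotheses of the Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR}. That theorem gives a curve of solutions with $w_2=\epsilon h+o(\epsilon)$ and $r\to5/2$ as $\epsilon\to0$.

So \eqref{kdv} does have exponentially decaying solitary waves that couple components with different $\alpha_i$. By Theorem \ref{T1} these waves are not ratios of exponential polynomials, and no choice of ansatz in the Hirota method can produce them.

\end{document}
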